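\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools,stmaryrd,enumerate,parskip}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\restr}{\upharpoonright}
\DeclarePairedDelimiter{\dbra}{\llbracket}{\rrbracket}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Yb}{\mathbf{Y}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\Cb}{\mathbf{C}}

\title{The exact limits of dimension extraction in trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tree of algorithmically complex reals has two dimensions: the effective dimension $s$ of its paths, and the Hausdorff dimension $\alpha$ of the closed set that they form. We determine how Turing reductions can trade one for the other, and show:
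(a) the only obstructions are $s$ and an index, which equals $s/(1-\alpha)$ if $s+\alpha\le 1$ and $\alpha/(1-s)$ otherwise; this extends Miller's non-extraction theorem from reals to closed sets;
(b) every path-incompressible tree of superpolynomial width computes a perfect tree of positive measure whose paths all have effective dimension 1;
(c) if the $n$th branching of the given tree takes $2^{cn}$ bits, the best dimension that can be guaranteed in (b) is exactly $1/(1+c)$.
\end{abstract}

\section{Introduction}

A basic problem in algorithmic randomness is whether computation can improve a partially random object. For infinite binary sequences (\emph{reals}), partial randomness is measured by the \emph{effective dimension} \cite{Lutz,May}
\[
\dim(x)=\liminf_n K(x\restr_n)/n,
\]
where $K$ is prefix-free complexity. Miller \cite{Miller} solved the problem by constructing a real of dimension $1/2$ that computes no real of larger dimension. Greenberg and Miller \cite{GM} gave another proof, and Hudelson \cite{Hud} extended the result to finer complexity bounds.

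Barmpalias and Zhang \cite{BZ} posed the corresponding problem for trees, where one can try to improve the branching as well as the paths. All our infinite trees are nonempty prefix-closed sets of binary strings without dead ends. We write $[T]$ for the set of paths of $T$. A \emph{tail} of $T$ consists of the members of $T$ that are comparable with some fixed $\sigma\in T$. The \emph{width} of $T$ is $n\mapsto|T\cap 2^n|$, and the \emph{deficiency} of a string $\sigma$ is $|\sigma|-K(\sigma)$. Following \cite{BZ}, we call $T$
\begin{itemize}
\item \emph{path-incompressible} if the deficiencies of its members are bounded;
\item \emph{positive} if $[T]$ has positive measure;
\item \emph{$\ell$-perfect}, for an increasing sequence $\ell=(\ell_n)$, if for all large $n$ each string in $T\cap 2^{\ell_n}$ has at least two extensions in $T\cap 2^{\ell_{n+1}}$.
\end{itemize}
We measure the paths and the branching on a common scale.

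\begin{defi}
An \emph{$(s,\alpha)$-tree} is a tree $T$ such that $\dim(x)\ge s$ for every $x\in[T]$, and $[U]$ has Hausdorff dimension at least $\alpha$ for every tail $U$ of $T$.
\end{defi}

A real of dimension $s$ is an $(s,0)$-tree, and an $(s,\alpha)$-tree with $\alpha>0$ is perfect. The reference to tails is needed: any random real computes a positive tree of random paths, by attaching itself to the dead ends of a suitable computable tree.

The extraction problem now splits into three questions:
\begin{enumerate}[\hspace{0.3cm}(a)]
\item can branching be spent in order to obtain more complex paths?
\item can complexity be spent in order to obtain more branching, and at what rate?
\item how dense can \emph{every} path-incompressible tree of a given sparse shape be made?
\end{enumerate}

Earlier work mostly concerns trees of Martin-L\"of random reals, which arise in the study of compactness principles \cite{CLWY,GMN,HJS}. Barmpalias and Wang \cite{BW} constructed a perfect path-incompressible tree that computes no positive one. Barmpalias and Zhang \cite{BZ} showed that, for computable $\ell$, an $\ell$-perfect path-incompressible tree exists iff $\sum_n2^{-(\ell_{n+1}-\ell_n)}<\infty$. They also gave a map that preserves path-incompressibility and sends almost every tree of a given sparse shape to an $n^2$-perfect tree. Such a tree may still have Hausdorff dimension 0.

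The balance between width and deficiency has been studied when the oracle is a random real. In our terms, the results of Bienvenu and Porter \cite{BP} and of Barmpalias and Zhang \cite{BZdim} show that an incomplete random real computes $(s,\alpha)$-trees for exactly those rational parameters with $s+\alpha\le1$.

\subsection*{Outline of our results}

A \emph{pair} is a pair of rationals $(s,\alpha)$ with $0<s\le1$ and $0\le\alpha\le1$. Its \emph{index} is
\[
\rho(s,\alpha)=
\begin{cases}
s/(1-\alpha)&\text{if }s+\alpha\le 1,\\
\alpha/(1-s)&\text{if }s+\alpha>1,
\end{cases}
\]
where division by zero gives $\infty$. The main theorem settles (a) and (b).

\begin{thm}\label{main}
For pairs $(s,\alpha)$ and $(s',\alpha')$ the following are equivalent:
\begin{enumerate}[\hspace{0.3cm}(i)]
\item every $(s,\alpha)$-tree computes an $(s',\alpha')$-tree;
\item one truth-table map sends all $(s,\alpha)$-trees to $(s',\alpha')$-trees;
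\item $s'\le s$ and $\rho(s',\alpha')\le\rho(s,\alpha)$.
\end{enumerate}
Moreover, for each pair $(s,\alpha)$ a single $(s,\alpha)$-tree witnesses all failures of \textup{(i)}.
\end{thm}

No bound is imposed on the oracle-use in (i). The case $\alpha=\alpha'=0$ is Miller's theorem, without his $\Delta^0_2$ bound on the witness. The case $\alpha=1$ answers (a): even a closed set of full dimension, all of whose members have dimension at least $s$, need not compute a real of dimension greater than $s$.

The answer to (b) changes at the line $s+\alpha=1$. On or below this line, full Hausdorff dimension cannot in general be reached with any $s'>0$. Above it, full dimension can always be reached, and the optimal dimension of the resulting paths is $(s+\alpha-1)/\alpha$. In particular, every $(1,\alpha)$-tree with $\alpha>0$ computes a $(1,1)$-tree.

Turning to (c), much less branching suffices when the given tree is path-incompressible. It need not even be perfect.

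\begin{thm}\label{dense}
Let $T$ be a path-incompressible tree of width $w$.
\begin{enumerate}[\hspace{0.3cm}(a)]
\item If $\liminf_n\log w(n)/\log n\ge\gamma$, where $0<\gamma\le\infty$, then $T$ computes a tree whose tails are positive and whose paths have dimension at least $1/(1+1/\gamma)$.
\item If $w(n)\ge2^{n^{\epsilon}}$ for some $\epsilon>0$ and all large $n$, then $T$ computes a tree whose tails are positive and whose strings of length $n$ have deficiency $O(\log n)$. This bound cannot be replaced by $o(\log n)$.
\end{enumerate}
\end{thm}

The bound in (a) is also optimal. Exponentially sparse trees behave as if they had $s=1$ and a finite index:

\begin{thm}\label{sparse}
Let $\ell$ be computable and increasing, with $\frac1n\log(\ell_{n+1}-\ell_n)\to c\in[0,\infty]$. For each pair $(s,\alpha)$ the following are equivalent:
\begin{enumerate}[\hspace{0.3cm}(i)]
\item every $\ell$-perfect path-incompressible tree computes an $(s,\alpha)$-tree;
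\item $\rho(s,\alpha)\le1+1/c$.
\end{enumerate}
If $c>0$, a single tree witnesses all failures of \textup{(i)}.
\end{thm}

{\bf Our methodology.}
The positive results apply all members of a small family of hash functions to all paths of the tree. These families are standard dispersers \cite{RT}, and their analysis by Kolmogorov complexity follows Muchnik \cite{Muchnik}. Inserting free bits to create branching is the device used in \cite{BZdim}.

The negative results use forcing with trees, as in \cite{BW}, and the idea from \cite{BZ} of describing a reduction by sets that hit the inverse images of its outputs. The new step is to hit the inverse image of a large \emph{group} of outputs at once. If some group cannot be hit cheaply, we can find it and compress all its members. Otherwise we select groups that cover nearly all outputs, and whose hitting sets can be avoided together. The selection draws on three known combinatorial ideas: Occam's razor \cite{BEHW}, density restoration \cite{GPW} and dependent random choice \cite{FS}.

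\section{Background and notation}

Logarithms are in base 2, and $2^n$ also denotes the set of $n$-bit strings. For a set $A$ of strings, $\dbra{A}$ is the set of reals with a prefix in $A$. Let $\mu$ be the uniform measure, and let $\mu_\sigma$ be $\mu$ conditioned on $\dbra{\sigma}$. We write $\mu(A)$ and $\mu_\sigma(A)$ for the measures of $\dbra{A}$.

\subsection{Background on complexity and dimension}

We use the following facts, which hold relative to any oracle $O$; see \cite{DH}.
\begin{itemize}
\item $\sum_\sigma2^{-K(\sigma\mid\tau)}\le1$, so at most $2^q$ strings have $K(\sigma\mid\tau)\le q$.
\item A member of a c.e.\ set of size at most $2^q$ can be described with $q+O(1)$ bits, given $q$ and an index of the set.
\item $K(\sigma,\tau)=K(\sigma)+K(\tau\mid\sigma)\pm O(\log n)$ for strings of length at most $n$.
\end{itemize}
We also use the \emph{point-to-set principle} \cite{LL,LLM}: the Hausdorff dimension of a nonempty $E\subseteq2^\omega$ equals $\min_O\sup_{x\in E}\dim^O(x)$.

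\subsection{Background on trees}

\begin{lem}\label{baire}
Let $U$ be an $(s_1,\alpha_1)$-tree. Suppose that $s<s_1$, and that $\alpha<\alpha_1$ or $\alpha=0$. Then $U$ has a tail $W$ such that, for all large $m$, $|W\cap2^m|\ge2^{\alpha m}$ and every $y\in W\cap 2^m$ has $K(y)>sm+4\log m$.
\end{lem}
\begin{proof}
Fix $s<s_2<s_1$. The closed sets $\{x:\forall n\ K(x\restr_n)\ge s_2n-q\}$, $q\in\mathbb N$, cover $[U]$. By the Baire category theorem one of them contains $[W]$ for some tail $W$. The bound on the width holds because Hausdorff dimension is at most lower box dimension.
\end{proof}

The next lemma is a version of the counting behind Ku\v{c}era--G\'acs coding \cite{Kucera,Gacs}.

\begin{lem}\label{ext}
Consider a finite rooted tree with leaves at depth $i$, in which each vertex of depth $j<i$ has $a_j\ge b_j\ge1$ children. Let $\epsilon\ge0$, and let $V$ be a set of leaves whose proportion is less than
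\[
1-\sum_{j<i}\Big(\frac{b_j-1}{a_j}+\epsilon\Big).
\]
Starting from the root, select $b_j$ distinct children of each selected vertex of depth $j$, uniformly at random. The probability that no member of $V$ is selected is positive, and is at least $\epsilon^N$, where $N$ is the number of selected vertices other than the root.
\end{lem}
\begin{proof}
Call a leaf good if it is not in $V$. Call a vertex of depth $j<i$ good if more than $b_j-1+\epsilon a_j$ of its children are good. The proportions $p_j$ of good vertices satisfy $p_{j+1}\le p_j+(b_j-1)/a_j+\epsilon$. Hence $p_0>0$ and the root is good. When we draw the children of a good vertex one by one, each draw is good with conditional probability greater than $\epsilon$.
\end{proof}

\section{Dimension of trees versus dimension of paths}

We first restate clause (iii) of Theorem \ref{main}. Associate with a pair $(s,\alpha)$ its rates of \emph{deficiency} and \emph{excess},
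\[
d=1-s\qquad\text{and}\qquad e=\alpha-d=s+\alpha-1,
\]
and define $d',e'$ from $(s',\alpha')$ in the same way. Clause (iii) says that, after a change of scale, complexity does not increase, deficiency does not decrease and excess does not increase.

\begin{lem}\label{scale}
Clause \textup{(iii)} holds iff there is $\lambda>0$ with
\begin{equation}\label{three}
s'\le\lambda s,\qquad d'\ge\lambda d,\qquad e'\le\lambda e.
\end{equation}
In this case $\lambda$ can be chosen rational.
\end{lem}
\begin{proof}
The first two inequalities say that $s'/s\le\lambda\le d'/d$, with no upper bound if $d=0$. They are consistent iff $s'\le s$, which we now assume. Write $\rho,\rho'$ for the two indices. Note that $1/\rho=1-e/s$ if $e\le0$, and $\rho=1+e/d$ if $e>0$.

If $e\le0$, the third inequality is weakest at $\lambda=s'/s$, where it reads $e'/s'\le e/s$. If $e,d>0$, it is weakest at $\lambda=d'/d$, where it reads $e'/d'\le e/d$. In both cases this is equivalent to $\rho'\le\rho$. If $e>0=d$, then $\rho=\infty$ and all large $\lambda$ work.
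\end{proof}

\subsection{Hashing}

\begin{lem}\label{hash}
Given $u\ge 0$, $1\le h\le n-u$ and a rational $\epsilon\in(0,1)$, one can compute a list $\FF$ of $\lceil3nh/\epsilon\rceil$ maps from $2^n$ to $2^h$ such that:
\begin{enumerate}[\hspace{0.3cm}(a)]
\item for $f\in\FF$, $\sigma\in2^u$ and $y\in2^h$, exactly $2^{n-u-h}$ extensions of $\sigma$ are sent to $y$ by $f$;
\item $\big|\bigcup_{f\in\FF}f(A)\big|\ge\min\{n|A|,(1-\epsilon)2^h\}$ for every $A\subseteq2^n$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose the maps independently and uniformly among those that satisfy (a). Fix $A$ of size $a\ge1$, and a nonempty $B\subseteq2^h$ that is smaller than the bound in (b). One map sends $A$ into $B$ with probability at most $(1-\epsilon)^a$, since above each $\sigma$ its values are sampled without replacement. So all the maps do so with probability at most $\exp(-3nha)$.

There are at most $2^{na}2^{hna}$ choices of $A,B$. Hence (b) fails with probability at most $\sum_{a\ge1}(4\exp(-3))^{nha}<1$. A suitable list is found by exhaustive search.
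\end{proof}

\begin{prop}\label{positive}
In Theorem \ref{main}, \textup{(iii)} implies \textup{(ii)}.
\end{prop}
\begin{proof}
Take a rational $\lambda$ satisfying \eqref{three}, and put
\[
\beta=d+s'/\lambda\in(0,1],\qquad\varphi=d'/\lambda-d\ge0.
\]
Then $\beta+\varphi=1/\lambda$.

{\bf Construction.}
Let $n_j=j(j+1)/2$ and $h_j=\lceil\beta j\rceil$. For $j\ge 1$ let $\FF_j$ be given by Lemma \ref{hash} with $n=n_j$, $u=n_{j-1}$, $h=h_j$ and $\epsilon=1/2$. Its size is polynomial in $j$. An \emph{image} of a real $x$ is any real $y_1z_1y_2z_2\cdots$ in which
\[
y_j=f_j(x\restr_{n_j})\ \text{ for some }f_j\in\FF_j,\qquad z_j\in2^{\lceil\varphi j\rceil}.
\]
Its prefix $y_1z_1\cdots y_jz_j$ has length $n_j/\lambda+O(j)$. Let $\Phi(T)$ consist of the prefixes of the images of the paths of $T$. Since $T$ has no dead ends, $\Phi$ is a truth-table map. By compactness, the paths of $\Phi(T)$ are exactly these images.

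{\bf Verification.}
Let $T$ be an $(s,\alpha)$-tree, and consider an image of some $x\in[T]$. By Lemma \ref{hash}(a), the maps $f_1,\dots,f_j$ and the values $y_1,\dots,y_j$ leave at most $2^{(1-\beta)n_j}$ candidates for $x\restr_{n_j}$. Thus
\[
K(x\restr_{n_j})\le K(y_1z_1\cdots y_jz_j)+(1-\beta)n_j+O(j\log j).
\]
As $n_{j+1}/n_j\to1$, the image has dimension at least $\lambda(s-1+\beta)=s'$.

Now fix a tail of $\Phi(T)$, an oracle $O$ and a number $a<\min\{\alpha,\beta\}$. We may assume that the tail is determined by a string $y_1z_1\cdots y_rz_r$, obtained from some $\sigma\in T\cap2^{n_r}$. By the point-to-set principle, some $x\in[T]$ extending $\sigma$ has $\dim^O(x)>a$. We extend the given string to an image of $x$.

For $j>r$ write $\pi=y_1\cdots y_{j-1}$, and choose $f_j$ so as to maximize $q=K^O(y_j\mid\pi)$. We claim that
\[
q\ge\min\{h_j,\ K^O(x\restr_{n_j}\mid\pi)\}-O(\log j).
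\]
Suppose that $q<h_j-1$. The set $B=\{y\in2^{h_j}:K^O(y\mid\pi)\le q\}$ has at most $2^q<2^{h_j-1}$ members. By Lemma \ref{hash}(b), at most $2^q$ strings are sent into $B$ by every map in $\FF_j$. These strings include $x\restr_{n_j}$, and $O$ can enumerate them from $\pi,j,q$. This proves the claim.

By symmetry of information,
\[
K^O(\pi y_j)\ge\min\{K^O(\pi)+h_j,\ K^O(x\restr_{n_j})\}-O(\log j).
\]
Since $h_j\ge aj$, induction gives $K^O(y_1\cdots y_j)\ge an_j-O(j\log j)$. Take the bits of $z_{r+1},z_{r+2},\dots$ from a real that is random relative to $O$ and $y_1y_2\cdots$ together. The resulting image has $O$-dimension at least $\lambda(a+\varphi)$.

As $O$ and $a$ were arbitrary, the paths of the tail form a set of Hausdorff dimension at least
\[
\lambda(\min\{\alpha,\beta\}+\varphi)=\min\{\lambda e+d',\,1\}\ge\alpha'.\qedhere
\]
\end{proof}

\subsection{Hitting sets}\label{forcing}

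The forcing in this subsection serves for all our negative results. Fix a rational $s\in(0,1]$, and computable integers $0=n_0<n_1<\cdots$ and $b_j\ge1$ such that
\begin{equation}\label{room}
\sum_j(b_j-1)2^{-g_j}\le1/8,\qquad\text{where }g_j=n_{j+1}-n_j.
\end{equation}
When $s<1$ we require that $g_j=(j+1)^2$.

A \emph{node of level $j$} is a string of length $n_j$. Its \emph{children} are its extensions of length $n_{j+1}$. A \emph{stem of height $i$} is a set of nodes obtained from the empty string by selecting exactly $b_j$ children of each selected node of level $j<i$. A stem \emph{extends} another if it contains it. An increasing sequence of stems of unbounded height \emph{generates} the tree of all prefixes of their nodes.

For a stem $F$ and a set $A$ of nodes, let
\[
\norm{A}_F=\max\{\mu_\sigma(A):\sigma\text{ is a leaf of }F\}.
\]
For $p\in\mathbb N$, call $A$ \emph{$p$-thin} if it has at most $2^{sn_j+pj}$ nodes of each level $j$. Call it \emph{thin} if it is $p$-thin for some $p$. Finite unions of thin sets are thin. If $s=1$, all sets of nodes are thin. If $s<1$ then $(1-s)g_j\to\infty$, so for fixed $p$
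\begin{equation}\label{geom}
\sum_{u\ge j}2^{-(1-s)n_u+pu}=O\big(2^{-(1-s)n_j+pj}\big).
\end{equation}
This bounds the measure of the part of a $p$-thin set at levels $\ge j$.

\begin{defi}
A \emph{condition} $(F,H)$ consists of a stem $F$ and a thin set $H$ with $\norm{H}_F\le1/4$. A condition $(F',H')$ \emph{extends} it if $F'\supseteq F$ and $H'\supseteq H$.
\end{defi}

No effectivity is required of $H$. Note that $F\cap H=\emptyset$ in any condition.

\begin{lem}\label{refresh}
Let $F$ have height $i_0$, and suppose that $\norm{H}_F<1-\sum_{j\ge i_0}(b_j-1)2^{-g_j}$. For each $\epsilon>0$ and all large $i$, some stem $F'\supseteq F$ of height $i$ has $\norm{H}_{F'}\le\epsilon$.
\end{lem}
\begin{proof}
Let $V_i$ consist of the nodes $\tau$ of level $i$ with $\mu_\tau(H)>\epsilon$, and let $H_i$ be the part of $H$ at levels $\le i$. For each leaf $\sigma$ of $F$,
\[
\mu_\sigma(V_i)\le\mu_\sigma(H)+\mu_\sigma(\dbra{H}-\dbra{H_i})/\epsilon.
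\]
The last term tends to 0. So for large $i$, Lemma \ref{ext} gives a stem that avoids $V_i$.
\end{proof}

\begin{defi}
A \emph{target} $(k,N)$ consists of a computable integer function $k$ with $1\le k(m)\le2^m$, and a positive function $N$. A tree $T$ \emph{defeats} it if, for every $T$-c.e.\ set $W$ of strings, there are infinitely many $m$ such that
\begin{equation}\label{defeat}
|W\cap2^m|<N(m)\quad\text{or}\quad\exists y\in W\cap2^m:\ K(y)\le\log k(m)+3\log m.
\end{equation}
A \emph{group} at length $m$ is a subset of $2^m$ with at most $k(m)$ members.
\end{defi}

We reduce the task of defeating a target to a property that makes no mention of computations.

\begin{defi}
A target $(k,N)$ is \emph{coverable} if there is a rational $\kappa\in(0,1/4]$ such that the following holds for every $p$, every condition $(F,H)$ with $\norm{H}_F\le\kappa$, and all large $m$.

Whenever each group $Y$ at length $m$ is assigned a $p$-thin set $A_Y$ with $\norm{A_Y}_F\le\kappa$, there is an extension $(F',H')$ of $(F,H)$ such that the groups $Y$ with $A_Y\subseteq H'$ cover all but fewer than $N(m)$ strings of length $m$.
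\end{defi}

\begin{lem}\label{generic}
Let $H_0$ be thin, with $\mu(H_0)\le1/4$. Given countably many coverable targets, some tree generated by stems is disjoint from $H_0$ and defeats them all.
\end{lem}
\begin{proof}
We build a sequence of conditions, starting from $H_0$ and the stem of height 0. By Lemma \ref{refresh} we can make the heights unbounded. The generated tree $T$ is disjoint from every set $H$ in the sequence.

Fix a condition $(F_0,H)$, a target with its constant $\kappa$, and an oracle enumeration procedure $W$. It suffices to find, for arbitrarily large $m$, an extension that ensures \eqref{defeat} for $W^T$. For a stem $F'$ of height $i$, let $W^{F'}$ be the set enumerated within $i$ steps and with queries of length at most $n_i$, answered according to the prefixes of the nodes of $F'$.

By Lemma \ref{refresh}, choose $F\supseteq F_0$ with $\norm{H}_F\le\kappa/4$. Among the nodes $\tau$ that extend a leaf of $F$ and have $\mu_\tau(H)>1/4$, let $H^*$ be the set of minimal ones. Then $\norm{H^*}_F\le\kappa$, and $(F',H)$ is a condition for every stem $F'\supseteq F$ that is disjoint from $H^*$.

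We check that $H^*$ is thin when $s<1$. No member of $H^*$ has a proper prefix in $H$. So the measure of level $j$ of $H^*$ is at most four times the measure of the part of $H$ at levels $\ge j$, and \eqref{geom} applies. Fix $p$ such that $H^*$ is $p$-thin.

Let $\mathcal A$ be the class of $p$-thin sets $A$ with $\norm{A}_F\le\kappa$. This is a $\Pi^0_1$ class of sets of nodes, and it contains $H^*$. Say that $A$ \emph{blocks} a group $Y$ if $A$ meets every stem $F'\supseteq F$ with $W^{F'}\cap Y\ne\emptyset$. This is a $\Pi^0_1$ property of $A$, uniformly in $Y$. By compactness, the set of groups blocked by no member of $\mathcal A$ is c.e. There are two cases.
\begin{itemize}
\item \emph{Such a group exists at infinitely many lengths $m$.}
Let $Y_m$ be the first one enumerated at length $m$. Its members have complexity at most $\log k(m)+K(m)+O(1)$, which is at most $\log k(m)+3\log m$ for large $m$. Since $H^*$ does not block $Y_m$, some stem $F'\supseteq F$ is disjoint from $H^*$ and enumerates a member of $Y_m$. The condition $(F',H)$ ensures the second alternative in \eqref{defeat}.

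\item \emph{For all large $m$, each group $Y$ is blocked by some $A_Y\in\mathcal A$.}
Take the extension $(F',H')$ given by coverability. Since $T$ will be disjoint from $H'$, the set $W^T$ will be disjoint from every $Y$ with $A_Y\subseteq H'$. This ensures the first alternative.\qedhere
\end{itemize}
\end{proof}

\subsection{Diffuse sets}

We select groups at random. Throughout this subsection $X$ is a set of size $M$.

\begin{defi}
A random subset $\Yb$ of $X$ is \emph{$\theta$-diffuse} if $\E\exp(-|\Yb\cap R|)\le\exp(-\theta|R|)$ for all $R\subseteq X$.
\end{defi}

For example, including each point independently with probability $q$ gives a $(q/2)$-diffuse set. A diffuse set continues to cover well after conditioning:

\begin{lem}\label{cover}
Let $\Yb$ be $\theta$-diffuse, let $\EE$ be an event of probability at least $\exp(-L)$, and let $t=\lceil(2/\theta)\ln(4M)\rceil$. With probability at least $3/4$, $t$ independent samples of $\Yb$ conditioned on $\EE$ cover all but at most $2L/\theta$ points of $X$.
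\end{lem}
\begin{proof}
If $|R|>2L/\theta$, Jensen's inequality gives
\[
\E\big[\,|\Yb\cap R|\ \big|\ \EE\big]\ge-\ln\E\big[\exp(-|\Yb\cap R|)\ \big|\ \EE\big]\ge\theta|R|-L\ge\theta|R|/2.
\]
Let $Z_u$ be the number of points left uncovered by $u$ samples if this number exceeds $2L/\theta$, and 0 otherwise. Then $\E Z_{u+1}\le(1-\theta/2)\E Z_u$. Hence $\Pr(Z_t\ge1)\le M\exp(-\theta t/2)\le1/4$.
\end{proof}

The next lemma will let us fix the short nodes of the hitting sets in advance. What matters is that few colours are used, although very many are available.

\begin{lem}\label{colour}
Let $1\le k\le M$, $0<\eta<1$ and $\eta^rM<1$. Colour the subsets of $X$ of size at most $k$ with at most $\frac12\exp(\eta k/8)$ colours. Then there are random sets $\Yb_1,\dots,\Yb_r$, each of size at most $k$ and each of a fixed colour, whose union is $k/(8M)$-diffuse.
\end{lem}
\begin{proof}
Put $\theta=k/(8M)$. We claim that for each $X_0\subseteq X$ there are $X_1\subseteq X_0$ with $|X_1|\le\eta|X_0|$, and a random set $\Yb_1$ of size at most $k$ and of fixed colour, such that
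\[
\E\exp(-|\Yb_1\cap R|)\le\exp(-\theta|R|)\qquad\text{for all }R\subseteq X_0-X_1.
\]
If $|X_0|\le k$, take $\Yb_1=X_0$ and $X_1=\emptyset$. Otherwise let $\Zb$ include each point of $X_0$ independently with probability $q=k/(2|X_0|)$. Then $|\Zb|\le k$ with probability at least $1/2$. So for some colour, the event $\EE$ that $|\Zb|\le k$ and $\Zb$ has this colour has probability at least $\exp(-\eta k/8)$. For $R\subseteq X_0$ define
\[
\psi(R)=\exp(q|R|/4)\cdot\E\big[\exp(-|\Zb\cap R|)\ \big|\ \EE\big].
\]
Then $\psi(\emptyset)=1$ and $\psi(R)\le\exp(\eta k/8-q|R|/4)$. Let $X_1$ maximize $\psi$. Since $\psi(X_1)\ge1$, we have $|X_1|\le\eta k/(2q)=\eta|X_0|$.

Give $\Yb_1$ the law of $\Zb$ conditioned on $\EE$, reweighted in proportion to $\exp(-|\Zb\cap X_1|)$. For $R\subseteq X_0-X_1$,
\[
\E\exp(-|\Yb_1\cap R|)=\exp(-q|R|/4)\,\frac{\psi(X_1\cup R)}{\psi(X_1)}\le\exp(-\theta|R|),
\]
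which proves the claim.

Apply the claim $r$ times to obtain $X=X_0\supseteq\dots\supseteq X_r=\emptyset$ and independent $\Yb_1,\dots,\Yb_r$. Their union meets any $R$ in at least $\sum_u|\Yb_u\cap R\cap(X_{u-1}-X_u)|$ points. The lemma follows by multiplying the $r$ estimates.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Fix a pair $(s,\alpha)$ with $s<1$. We use the forcing of \S\ref{forcing} with
\[
g_j=(j+1)^2,\qquad b_j=\lceil2^{\alpha g_j-j-4}\rceil.
\]
Also let $a_j=\lceil2^{\alpha g_j}\rceil$. Then $b_j\le a_j\le2^{g_j}$ and $\sum_j(b_j-1)/a_j\le1/8$, which implies \eqref{room}.

\begin{lem}\label{core}
If the pair $(s',\alpha')$ violates \textup{(iii)}, then the target $k(m)=\lceil2^{s'm}\rceil$, $N(m)=2^{\alpha'm}$ is coverable.
\end{lem}
\begin{proof}
By Lemma \ref{scale}, the continuous function
\begin{equation}\label{gap}
\lambda\mapsto\max\{s'-\lambda s,\ \lambda d-d',\ e'-\lambda e\}
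\end{equation}
is positive on $[0,\infty)$. It equals $s'$ at 0 and tends to infinity. Choose $\delta>0$ such that $3\delta$ is less than its minimum. Put $r=\lfloor1/\delta\rfloor+1$ and $\kappa=1/(32(r+1))$.

Fix $p$ and a condition $(F,H)$ with $\norm{H}_F\le\kappa$, and let $i_0$ be the height of $F$. Let $m$ be large and let the sets $A_Y$ be given. All asymptotic estimates below are uniform in these sets.

Call a level $j$ \emph{short} if $sn_j\le(s'-3\delta)m$. Call it \emph{long} if it is not short and $dn_j\ge(d'+3\delta)m$, and \emph{middle} otherwise. Taking $\lambda=n_j/m$ in \eqref{gap} shows that
\begin{equation}\label{middle}
en_j\le(e'-3\delta)m\qquad\text{for every middle level }j.
\end{equation}
The short levels come first, and their number tends to infinity with $m$. They are followed by the middle levels, if there are any, and then by the long levels. Let $i$ be the last level that is not long. Then $n_i=O(m)$ and $i=o(m)$.

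\emph{Step 1: the short levels.}
Colour each group $Y$ by the set of nodes of $A_Y$ at short levels. This set has at most $2^{(s'-3\delta)m+o(m)}$ members, each of length $O(m)$. Hence the logarithm of the number of colours is at most $2^{(s'-3\delta)m+o(m)}$, and Lemma \ref{colour} applies with $X=2^m$ and $\eta=2^{-\delta m}$.

We obtain random groups $\Yb_1,\dots,\Yb_r$ whose union $\Yb$ is $\theta$-diffuse, where $\theta=2^{-d'm}/8$. Write
\[
A_{\Yb_1}\cup\dots\cup A_{\Yb_r}=S\cup\Bb\cup\Cb
\]
for the division into short, middle and long levels. The set $S$ is not random, and $\norm{H\cup S}_F\le(r+1)\kappa=1/32$. Let $t=2^{d'm+o(m)}$ be the number of samples in Lemma \ref{cover}. By \eqref{geom},
\begin{equation}\label{light}
\mu(\Bb)+t\mu(\Cb)=o(1)\qquad\text{uniformly over all outcomes.}
\end{equation}

\emph{Step 2: a finite tree with spare branches.}
Extend $F$ to a set $G$ of nodes of levels $\le i$ by selecting $a_j$ distinct children, rather than $b_j$, of each selected node of level $j\in[i_0,i)$. For a leaf $\sigma$ of $F$, let $\xi_\sigma(A)$ be the average of $\mu_\tau(A)$ over the leaves $\tau$ of $G$ above $\sigma$. Put $\xi(A)=\sum_\sigma\xi_\sigma(A)$ and $\Lambda=2^{(e'-2\delta)m}$. We claim that $G$ can be chosen so that
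\begin{enumerate}[\hspace{0.3cm}(1)]
\item $\xi_\sigma(H\cup S)\le1/16$ for every leaf $\sigma$ of $F$;
\item $\E\,|\Bb\cap G|\le\Lambda$;
\item $\E\,[\xi(\Bb)+t\xi(\Cb)]\le1/256$.
\end{enumerate}
Here the expectations are over the random groups.

Make the selections uniformly at random, independently of the groups. The mean of $\xi_\sigma(A)$ over $G$ is $\mu_\sigma(A)$. The selections above different leaves of $F$ are independent. So by Markov's inequality, (1) holds with probability at least $2^{-|F|}$, which does not depend on $m$. By \eqref{light}, (3) fails with probability $o(1)$.

A node of level $j>i_0$ lies in $G$ with probability at most $2^{j+(\alpha-1)(n_j-n_{i_0})}$. By thinness and \eqref{middle}, the mean over $G$ of the left side of (2) is at most
\[
\sum_{j\text{ middle}}r\,2^{sn_j+pj}\,2^{j+(\alpha-1)(n_j-n_{i_0})}\le2^{(e'-3\delta)m+o(m)}.
\]
Thus (2) also fails with probability $o(1)$. This proves the claim, and we fix such a $G$.

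\emph{Step 3: the middle levels.}
We find a set $Z$ such that the event $\EE=\{\Bb\cap G=Z\}$ satisfies
\begin{equation}\label{event}
\Pr(\EE)\ge\exp(-O(m\Lambda))\qquad\text{and}\qquad\E[\xi(\Bb)+t\xi(\Cb)\mid\EE]\le1/64.
\end{equation}
If $\Lambda\le1/2$, take $Z=\emptyset$. Then $\Pr(\EE)\ge1-\Lambda\ge\max\{\exp(-2\Lambda),1/2\}$ by (2), and (3) gives the second inequality.

Suppose that $\Lambda>1/2$. By (2), the values $Z$ with $|Z|>4\Lambda$ have total probability at most $1/4$. By (3), so do the values that violate the second inequality in \eqref{event}. At most $(|G|+1)^{4\Lambda}$ values remain, so one of them has probability at least $\frac12(|G|+1)^{-4\Lambda}$. This suffices, since $\log|G|=O(m)$.

\emph{Step 4: the extension.}
Take $t$ independent samples of $(\Yb_1,\dots,\Yb_r)$ conditioned on $\EE$. Let $D$ be the union of the corresponding sets $\Bb\cup\Cb$. By Lemma \ref{cover}, with probability at least $3/4$ the number of strings of length $m$ outside the sampled groups is at most
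\[
O(m\Lambda/\theta)=2^{(e'+d'-2\delta)m+o(m)}<2^{\alpha'm}.
\]
For a set $A$ of nodes of levels $\le i$ we have $\xi(A)=\xi(A\cap G)$. All samples of $\Bb$ meet $G$ in the same set $Z$, so their union contributes only $\xi(Z)$. By \eqref{event}, the mean of $\xi(D)$ is at most $1/64$. Hence $\xi(D)\le1/16$ with probability at least $3/4$.

Fix samples with both properties, and let $H'=H\cup S\cup D$. This set is thin and contains $A_Y$ for every sampled group $Y$. For each leaf $\sigma$ of $F$ we have $\xi_\sigma(H')\le1/8$. So at most half of the leaves $\tau$ of $G$ above $\sigma$ have $\mu_\tau(H')>1/4$. Lemma \ref{ext}, applied inside $G$, gives a stem $F'\supseteq F$ of height $i$ that avoids these leaves. Then $(F',H')$ is the required extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{positive} gives (iii)$\to$(ii), and (ii)$\to$(i) is immediate. It remains to construct an $(s,\alpha)$-tree that computes no $(s',\alpha')$-tree for any pair violating (iii).

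Suppose that $s<1$. Let $H_0$ consist of the nodes $\tau$ with $K(\tau)<s|\tau|-2$. This set is thin and has measure at most $1/4$. Let $T$ be given by Lemma \ref{generic} for all the targets of Lemma \ref{core}. Since $T$ avoids $H_0$ and $n_{j+1}/n_j\to1$, its paths have dimension at least $s$.

The measure that splits mass equally among the children in $T$ gives a node of level $j$ mass at most $2^{-\alpha n_j+O(j^2)}$, and $j^2=o(n_j)$. By the mass distribution principle, the paths of each tail form a set of Hausdorff dimension at least $\alpha$. So $T$ is an $(s,\alpha)$-tree.

Suppose that $T$ computes an $(s_1,\alpha_1)$-tree, where $(s_1,\alpha_1)$ violates (iii). The minimum of \eqref{gap} depends continuously on $(s',\alpha')$. So there is a violating pair $(s',\alpha')$ with $s'<s_1$, and with $\alpha'<\alpha_1$ or $\alpha'=0$. The tail given by Lemma \ref{baire} is computable from $T$ and fails \eqref{defeat} for all large $m$. This contradicts the choice of $T$.

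If $s=1$ and $\alpha>0$, no pair violates (iii). For the pair $(1,0)$, which has index 1, use the tree of Theorem \ref{sparse} with $\ell_n=2^{n^2}$ and $c=\infty$. Its construction in \S\ref{limits} does not depend on this case.
\end{proof}

\section{Sparse path-incompressible trees}

We now treat trees that may have Hausdorff dimension 0. For these, the bits that specify a hash function are no longer negligible. They turn out to be the exact price of densification.

\subsection{Reaching positive measure}

\begin{lem}\label{level}
Let $T$ be path-incompressible. Suppose that $\sigma$ has at least $2^a$ extensions in $T\cap2^n$, where $a\in\mathbb N$, and that $h=a+\lfloor\log n\rfloor$ satisfies $2\le h\le n-|\sigma|$. Uniformly in $\sigma,a,n$, the tree $T$ computes a set $B\subseteq2^h$ with $\mu(B)\ge1-h^{-2}$ and
\[
K(\sigma,y)\ge|\sigma|+a-K(n)-O(\log h)\qquad\text{for all }y\in B.
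\]
\end{lem}
\begin{proof}
Apply Lemma \ref{hash} with $u=|\sigma|$ and $\epsilon=h^{-2}$. Let $B$ consist of the values $f(\tau)$, where $f\in\FF$ and $\tau\in T\cap2^n$ extends $\sigma$. Since $n2^a\ge2^h$, we have $\mu(B)\ge1-h^{-2}$.

If $y=f(\tau)$, we can describe $\tau$ by giving $\sigma,y,n,f$ and its position among $2^{n-|\sigma|-h}$ candidates. So
\[
n-O(1)\le K(\tau)\le K(\sigma,y)+K(n)+\log(3nh^3)+n-|\sigma|-h+O(1).\qedhere
\]
\end{proof}

\begin{lem}\label{prune}
Suppose that $T$ computes a strictly increasing sequence of integers $h_j\ge5$, and sets $B_j\subseteq2^{h_j}$ with $\mu(B_j)\ge1-h_j^{-2}$. Then $T$ computes a tree $S$ with positive tails such that $S\cap2^{h_j}\subseteq B_j$ for all $j$.
\end{lem}
\begin{proof}
Let $P=\bigcap_j\dbra{B_j}$. Then $\mu(P)\ge3/4$. Since $\sum_hh^{-2}$ converges effectively, the reals $\mu_\sigma(P)$ are uniformly computable from $T$.

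Let $r_n=1/(n+2)$ and $\epsilon_n=(r_n-r_{n+1})/4$. Using $T$, compute a rational $q(\sigma)$ within $\epsilon_{|\sigma|}$ of $\mu_\sigma(P)$. Let $S$ consist of the strings all of whose prefixes $\tau$ satisfy $q(\tau)>r_{|\tau|}$. It contains the empty string.

Let $\sigma\in S$ have length $n$. Each minimal extension $\tau$ of $\sigma$ outside $S$ has $\mu_\tau(P)\le r_{n+1}+\epsilon_n$. Hence
\[
\mu_\sigma([S])\ge\mu_\sigma(P)-r_{n+1}-\epsilon_n\ge r_n-r_{n+1}-2\epsilon_n>0.
\]
So $S$ has no dead ends and its tails are positive. Also $\mu_\sigma(P)>0$, so $\sigma\in B_j$ if $n=h_j$.
\end{proof}

\begin{proof}[Proof of the positive assertions of Theorem \ref{dense}]
For $j\ge5$ let $u_j$ be the least power of 2 with $u_j\ge2j$ and $w(u_j)\ge2^j$. In case (a) we have $\log u_j\le j/\gamma+o(j)$, and in case (b) we have $\log u_j=O(\log j)$. In both cases $K(u_j)=O(\log j)$.

Apply Lemma \ref{level} with $\sigma$ empty, $a=j$ and $n=u_j$, so that $h_j=j+\log u_j\le u_j$. Let $S$ be the tree given by Lemma \ref{prune}. If $\tau\in S$ and $h_j\le|\tau|<h_{j+1}$, then
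\[
K(\tau)\ge K(\tau\restr_{h_j})-O(\log j)\ge j-O(\log j)\qquad\text{and}\qquad|\tau|\le j+\log u_{j+1}.
\]
Both assertions follow.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}$\to$\textup{(i)} in Theorem \ref{sparse}]
Let $T$ be $\ell$-perfect and path-incompressible. If $c=0$, Theorem \ref{dense}(a) applies with $\gamma=\infty$. If $s+\alpha\le1$, apply Proposition \ref{positive} to the $(1,0)$-tree $T$. In the remaining case $0<c<\infty$ and $\alpha>0$, and (ii) says that $s\le1-\alpha+\alpha/(1+c)$.

Let $x$ be the leftmost path of $T$, and fix an integer $C>(1+c)/\alpha$. Only $O(\log j)$ terms of $\ell$ are below $Cj$. So for large $j$, the string $x\restr_{Cj}$ has at least $2^{j-\lceil\sqrt j\rceil}$ extensions in $T\cap2^{\ell_j}$. Also $K(\ell_j)=O(\log j)$. Lemmas \ref{level} and \ref{prune} give lengths $h_j=(1+c)j+o(j)$ and a tree $S\le_TT$ with positive tails such that
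\[
K(x\restr_{Cj},\,y\restr_{h_j})\ge Cj+j-o(j)\qquad\text{for all }y\in[S].
\]
Form the reals that carry a path $y$ of $S$ on a fixed periodic set of positions of density $\alpha$, and carry $x$ on the other positions. They are the paths of a tree computable from $T$. As the tails of $S$ are positive, the paths of each tail of this tree form a set of Hausdorff dimension $\alpha$.

Let $\tau$ be the $n$-bit prefix of such a real, and let $j=\lfloor\alpha n/(1+c)\rfloor$. Then $h_j=\alpha n+o(n)$, and $Cj\ge n$ for large $n$. We can recover $(x\restr_{Cj},y\restr_{h_j})$ from $\tau$ and $Cj-(1-\alpha)n+o(n)$ further bits. Therefore
\[
K(\tau)\ge(1-\alpha)n+j-o(n)\ge sn-o(n).\qedhere
\]
\end{proof}

\subsection{The cost of densification}\label{limits}

Let $\ell$ be computable and increasing, with $\sum_j2^{-(\ell_{j+1}-\ell_j)}<\infty$. We use the forcing of \S\ref{forcing} with its parameter $s$ set to 1, so that all sets of nodes are thin. Let $n_j=\ell_j$ for $j\ge1$. Let $b_j=2$ for all $j$ outside an initial segment, on which $b_j=1$, chosen so that \eqref{room} holds. Write
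\[
\Delta_i=\sum_{j\ge i}2^{-g_j}.
\]
Hitting sets can now have substantial measure at arbitrarily high levels, so we cannot keep their union small. We show instead that its complement retains enough measure to contain a sparse tree.

\begin{lem}\label{sparsecore}
Let $(k,N)$ be a target and put $v(m)=2^m/k(m)$. Suppose that there are integers $i=i(m)\le m$, tending to infinity, such that
\[
m\,2^i\,v(m)=o(N(m))\qquad\text{and}\qquad m^2\,v(m)=o\big(\log(1/\Delta_i)\big).
\]
Then the target is coverable.
\end{lem}
\begin{proof}
Take $\kappa=1/8$. Let $(F,H)$, a large $m$ and the sets $A_Y$ be given. After adding $H$ to each $A_Y$, we have $H\subseteq A_Y$ and $\norm{A_Y}_F\le1/4$.

Write $v=v(m)$. Let $\Yb$ include each string of length $m$ independently with probability $1/(2v)$. It is $\theta$-diffuse for $\theta=1/(4v)$, and it is a group with probability at least $1/2$. Let $t=O(mv)$ be the number of samples in Lemma \ref{cover}.

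\emph{Step 1: a stem of height $i$.}
Fix a group $Y$. Above each leaf of $F$, at most half of the nodes $\tau$ of level $i$ have $\mu_\tau(A_Y)>1/2$. A stem of height $i$ has fewer than $2^{i+1}$ nodes. By Lemma \ref{ext} with $\epsilon=1/(4i)$, a random stem $G\supseteq F$ of height $i$ has $\norm{A_Y}_G\le1/2$ with probability at least $(4i)^{-2^{i+1}}$.

By averaging we can fix $G$ such that the event
\[
\EE=\{\Yb\text{ is a group and }\norm{A_{\Yb}}_G\le1/2\}
\]
has probability at least $\exp(-O(m2^i))$. Let $w\le2^i$ be the number of leaves of $G$. For each leaf $\tau$ and each $Y$ satisfying $\EE$, choose a Borel set $C_\tau(Y)\subseteq\dbra{\tau}-\dbra{A_Y}$ of $\mu_\tau$-measure exactly $1/2$.

\emph{Step 2: a dependent choice of groups.}
Draw $Y_0$ from the law of $\Yb$ conditioned on $\EE$. Independently for each leaf $\tau$, draw a real $x_\tau$ uniformly from $C_\tau(Y_0)$. Write $\bar x=(x_\tau)_\tau$, and let $\EE_{\bar x}$ be the event that $\EE$ holds and $x_\tau\in C_\tau(\Yb)$ for all $\tau$. Finally, draw $Y_1,\dots,Y_t$ independently from the law of $\Yb$ conditioned on $\EE_{\bar x}$.

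The density of $\bar x$ with respect to $\prod_\tau\mu_\tau$ is $2^w\Pr(\EE_{\bar x}\mid\EE)$. With probability at least $3/4$, its value at the drawn point is at least $1/4$. In that case $\Pr(\EE_{\bar x})\ge\exp(-O(m2^i))$. By Lemma \ref{cover}, with overall probability at least $1/2$ the groups $Y_1,\dots,Y_t$ leave only $O(m2^iv)<N(m)$ strings uncovered.

\emph{Step 3: the remaining measure.}
Put $\zeta=1/(16w)$ and $I_\tau=\bigcap_{1\le u\le t}C_\tau(Y_u)$. We claim that for each leaf $\tau$,
\begin{equation}\label{remain}
\Pr\big(\mu_\tau(I_\tau)<\zeta^t\big)\le4\zeta.
\end{equation}
Condition on the reals $x_\sigma$ for the leaves $\sigma\ne\tau$. Let $\pi$ be the law of $\Yb$, given $\EE$ and given that $x_\sigma\in C_\sigma(\Yb)$ for these leaves. Let $q(z)=\pi\{Y:z\in C_\tau(Y)\}$.

All the sets $C_\tau(Y)$ have $\mu_\tau$-measure $1/2$, so $x_\tau$ has conditional density $2q$ with respect to $\mu_\tau$. Hence $q(x_\tau)<\zeta$ with probability at most $2\zeta$. Where $q(z)>0$, the joint density of $(x_\tau,Y_1,\dots,Y_t)$ with respect to $\mu_\tau\times\pi^t$ is $2q(z)^{1-t}$ if $z\in I_\tau$, and 0 otherwise. Integrating first over $z$ gives
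\[
\Pr\big(q(x_\tau)\ge\zeta\text{ and }\mu_\tau(I_\tau)<\zeta^t\big)\le2\zeta^{1-t}\zeta^t=2\zeta.
\]
This proves \eqref{remain}.

Summing over the leaves, some $I_\tau$ has $\mu_\tau$-measure less than $\zeta^t$ with probability at most $1/4$. So we can fix $Y_1,\dots,Y_t$ that leave fewer than $N(m)$ strings uncovered, and for which $H'=\bigcup_{1\le u\le t}A_{Y_u}$ satisfies $\norm{H'}_G\le1-\zeta^t$.

Now $\log(1/\zeta^t)=O(m^2v)$, so $\zeta^t>\Delta_i$ for large $m$. Lemma \ref{refresh} gives $F'\supseteq G$ with $\norm{H'}_{F'}\le1/4$. Then $(F',H')$ is the required extension.
\end{proof}

Let $H_0$ consist of the nodes that have a prefix $\sigma$ with $K(\sigma)<|\sigma|-2$. Then $\mu(H_0)\le1/4$, and every tree that is generated by stems and disjoint from $H_0$ is $\ell$-perfect and path-incompressible. We use Lemma \ref{generic} with this set in both remaining proofs.

\begin{proof}[Proof of the rest of Theorem \ref{sparse}]
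If $c=0$ then (ii) always holds, so assume that $c>0$. Let $(s,\alpha)$ be a pair with $\rho(s,\alpha)>1+1/c$. Equivalently, there are $\nu>0$ and $c'\in(0,c)$ such that
\begin{equation}\label{nu}
\nu<s+\alpha-1\qquad\text{and}\qquad c'\nu>1-s.
\end{equation}
For large $j$ we have $g_j\ge2^{c'j}$, so $\log(1/\Delta_i)\ge2^{c'i}-1$ for large $i$. Lemma \ref{sparsecore} therefore applies with
\[
k(m)=\lceil2^{sm}\rceil,\qquad N(m)=2^{\alpha m},\qquad i=\lceil\nu m\rceil.
\]
By Lemma \ref{generic}, a single $\ell$-perfect path-incompressible tree $T$ defeats all these targets. The inequalities \eqref{nu} survive a small decrease of $s$ and $\alpha$. So by Lemma \ref{baire}, $T$ computes no $(s,\alpha)$-tree with $\rho(s,\alpha)>1+1/c$.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem \ref{dense}]
Take $\ell_n=n^9$, so that $\log(1/\Delta_i)\ge i^8$ for large $i$. Lemma \ref{sparsecore} applies with
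\[
k(m)=\lceil2^m/m^5\rceil,\qquad N(m)=2^m/m,\qquad i=m-\lceil8\log m\rceil
\]
for large $m$. Let $T$ be an $\ell$-perfect path-incompressible tree that defeats this target. Its width is eventually at least $2^{n^{1/10}}$.

A positive tree computable from $T$ has at least $N(m)$ strings of each large length $m$. So for infinitely many $m$, it contains a string of length $m$ with deficiency at least $2\log m-1$.
\end{proof}

\section{Conclusion and discussion}

At the level of dimension, hashing and the insertion of free bits achieve everything that a Turing reduction can guarantee for a tree. The classes of $(s,\alpha)$-trees are ordered in the same way by uniform truth-table reductions and by nonuniform Turing reductions, and two numbers determine this order. The lower bounds do not use the tree structure of the output: they hold for arbitrary sets of strings that are c.e.\ in the given tree.

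We have not estimated the complexity of our witnesses. Miller's real is $\Delta^0_2$, and it is natural to ask whether the trees in Theorem \ref{main} can be $\Delta^0_2$ as well. A second question concerns repeated use. Each pair gives a compactness principle, which asserts that $(s,\alpha)$-trees exist relative to every set. Our results concern a single application of this principle. Do indices greater than 1 still separate these principles over $\omega$-models of $\mathsf{RCA}_0$?

\end{document}
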